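\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{ex}[te]{Example}
\newtheorem{rem}[te]{Remark}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$\par\vspace*{2mm}}
\def\o{\omega}
\def\f{\varphi}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\I{{\mathcal I}}
\def\cont{{\mathfrak c}}
\def\la{\langle}
\def\ra{\rangle}
\def\res{\!\upharpoonright\!}
\def\cat{{}^\smallfrown}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{center}
{\Large\bf Ten Classes of Binary Structures:\\[2mm]
An Elementary Proof of Kurili\'c's Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
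\noindent
Kurili\'c divided the countable binary structures into ten classes, $A_1,\dots,D_5$, according to the properties of their posets of copies. We give a short, self-contained proof of this classification. Indivisible structures are handled by one argument about finite partial embeddings, without Baire category, and five of the classes are realized by one construction on trees.

{\sl Mathematics Subject Classification}: 03C15, 03E40, 06A06.

{\sl Keywords}: poset of copies, indivisible structure, almost disjoint family, forcing.
\end{abstract}

\section{Introduction}

In the directed path $0\to1\to2\to\cdots$ replace the vertex $n$ by a block of $w_n$ points, and draw all arrows from each block to the next one. If $w_n=1$ for all $n$, the copies of this digraph inside itself form a countable chain. If $w_n=n+1$, there are continuum many copies, but any two contain a common one. If the blocks are infinite, there are disjoint copies.

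Kurili\'c \cite{K} determined how such properties of the poset $\P(\X)$ of copies of a countable binary structure $\X$ can be combined. His main result is the diagram tabulated in Figure \ref{FIG}, which we state as a theorem. The terms are defined below.

\begin{te}[Kurili\'c]\rm\label{MAIN}
(a) Each binary structure $\X=\la\o,\rho\ra$ fits the description of exactly one row and exactly one column of Figure \ref{FIG}, and these meet in one of the ten labelled cells.

(b) All ten classes are non-empty.

(c) $\P(\X)$ is forcing equivalent to the trivial poset in column $A$, to the Cohen forcing in column $B$, and to an atomless $\sigma$-closed poset in column $D$ (under CH, to $(P(\o)/\Fin)^+$). In rows 4 and 5 it is forcing equivalent to $(P(\o)/\I_\X)^+$, and the ideal $\I_\X$ is co-analytic.
\end{te}

\begin{figure}[htb]
\centering\scriptsize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
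\begin{tabular}{c|c|c|c||c|c|c|c|}
$|\P(\X)|$ & $\X$ & $\I_\X$ & $\P(\X)$ & $A$ & $B$ & $C$ & $D$\\ \hline\hline
$\cont$ & indivisible & $\Fin$ & $[\o]^\o$ & & & & $D_5$\\ \hline
$\cont$ & indivisible & tall ideal & nowhere dense & & & $C_4$ & $D_4$\\ \hline
$\cont$ & divisible & not an ideal & nowhere dense & $A_3$ & $B_3$ & $C_3$ & $D_3$\\ \hline
$\aleph_0$ & divisible & not an ideal & nowhere dense & $A_2$ & $B_2$ & & \\ \hline
$1$ & divisible & not an ideal & nowhere dense & $A_1$ & & & \\ \hline\hline
\multicolumn{4}{r||}{$\P(\X)$ and $\sq\P(\X)$} & atomic & atomless & atomless & atomless\\
\multicolumn{4}{r||}{$|\sq\P(\X)|$} & $1$ & $\aleph_0$ & $>\aleph_0$ & $>\aleph_0$\\
\multicolumn{4}{r||}{$\sq\P(\X)$ is atomless and $\sigma$-closed} & no & no & no & yes
\end{tabular}
\caption{The ten classes}\label{FIG}
\end{figure}

The introduction of \cite{K} mentions quotients by co-analytic ideals for $C_3$ as well as for $C_4$. The proof given there, and the restatement in \cite{Kscatt}, do not include $C_3$, and Remark \ref{REM} shows that it cannot be included.

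Our proof is simpler at the two places where the work lies. The first is the emptiness of $A_4$ and $B_4$. The arXiv text of \cite{K} treats an indivisible $\X$ in three steps. Pouzet's theorem \cite{Pouz}, in the form that $\P(\X)$ is atomless, is derived from the Baire property of analytic sets and Sierpi\'nski's theorem on ultrafilters. The equality $|\P(\X)|=\cont$ comes from the perfect set theorem and a reaping argument. The inequality $|\sq\P(\X)|>\aleph_0$ is imported from another paper.

All three follow from the existence of $\cont$ almost disjoint copies, and the result is attributed to \cite{K} in this stronger form in \cite[Section 4]{KK}. The shortest route to it through the literature known to us is the following. The ideal $\I_\X$ is co-analytic, so it has the Baire property, so it is meager. The theorem of Jalali-Naini and Talagrand \cite{JN,Tal} then gives a partition of $\o$ into finite sets, along which an almost disjoint family can be lifted (see \cite[Theorem 1.7 and Corollary 1.8]{FKV}). In Theorem \ref{AD} this whole chain is replaced by a direct argument which uses no topology and applies indivisibility to a single colouring. (We have not seen the proofs in \cite{Pouz} and in the journal version of \cite{K}.)

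The second place is part (b). For $A_3$, $B_3$ and $C_3$ the paper \cite{K} develops a theory of embeddings of disconnected structures and passes to products of posets. For $C_4$, $D_3$ and $D_4$ it quotes the finer results of \cite{KT,Kscatt,Kcomp}. We obtain $A_2,A_3,B_2,B_3,C_3$ by varying the block sizes in a tree, and check the remaining examples, which are Kurili\'c's, from the definitions. Theorems \ref{COL}, \ref{IDEAL} and \ref{RAM} are condensed forms of arguments from \cite{K} or folklore. The only theorems quoted in the proof of (a) and (b) are Ramsey's theorem for pairs and Cantor's characterization of $\Q$. Part (c) needs, in addition, the textbook Fact \ref{FORC}.

We fix the notation. Countable structures are infinite and, in general arguments, have domain $\o$. For a relational structure $\X$ with domain $X$, let $\Emb(\X)$ be the set of isomorphisms of $\X$ onto its induced substructures. Their ranges are the {\it copies} of $\X$, and $\P(\X)$ is the set of copies ordered by inclusion. By $\I_\X$ we denote the family of subsets of $X$ containing no copy. The structure is {\it divisible} iff $X$ is the union of two members of $\I_\X$, and {\it indivisible} otherwise. A family of subsets of $\o$ is {\it tall} iff each infinite set has an infinite subset in the family. To say that $\P(\X)$ is {\it nowhere dense} in $\la[\o]^\o,\subset\ra$ is to say that $\I_\X$ is tall.

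For $X=\o$ let $T=\{f\res n: f\in\Emb(\X),\ n\in\o\}$. Being an embedding is checked on finitely many points at a time, so
\begin{equation}\label{UNION}\textstyle
\mbox{if } s_0\subsetneq s_1\subsetneq\cdots \mbox{ belong to } T, \mbox{ then } \bigcup_n s_n\in\Emb(\X).
\end{equation}

\section{Atoms and the separative quotient}

Two elements of a poset are {\it compatible} iff they have a common lower bound, and an {\it antichain} is a set of pairwise incompatible elements. An {\it atom} is an element below which any two elements are compatible. A poset is {\it atomic} iff its atoms are dense, {\it atomless} iff it has none, and {\it $\sigma$-closed} iff every decreasing $\o$-sequence has a lower bound.

Write $p\leq^*q$ iff every $r\leq p$ is compatible with $q$. The {\it separative quotient} $\sq\P$ is the poset obtained from $\leq^*$ by identifying $p$ and $q$ whenever $p\leq^*q\leq^*p$. The quotient map preserves order and incompatibility. For the following standard facts see \cite[Chapter VII]{Kun} and \cite[Section 2]{Kscatt}.

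\begin{fac}\rm\label{FORC}
(a) If a map between posets preserves order and incompatibility and has dense range, then the posets are forcing equivalent. This applies to $\P$ and $\sq\P$.

(b) Every countable atomless poset is forcing equivalent to the Cohen forcing.

(c) Under CH, if $\sq\P$ is atomless, $\sigma$-closed and of size $\cont$, then it is forcing equivalent to $(P(\o)/\Fin)^+$.
\end{fac}

\begin{te}\rm\label{COL}
Let $\X$ be a relational structure.

(a) If any two copies are compatible, then $\P(\X)$ is atomic and $|\sq\P(\X)|=1$. Otherwise $\P(\X)$ and $\sq\P(\X)$ are atomless and infinite.

(b) If $\sq\P(\X)$ is atomless and $\sigma$-closed, then it has an antichain of size $\cont$.
\end{te}
\dok
(a) In the first case every copy is an atom and $\leq^*$ is the full relation. In the second case every copy, being isomorphic to $\X$, contains two incompatible copies, and these remain incompatible in the quotient. An atomless poset has no minimal element, so it is infinite.

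(b) Build a binary tree by choosing two incompatible elements below each element already chosen, and take a lower bound of each branch.
\kdok

\section{The number of copies}

Part (a) of the next theorem is an instance of Suslin's perfect set theorem. We apply the classical splitting argument directly to embeddings.

\begin{te}\rm\label{SIZE}
If $\X$ is a relational structure on $\o$, then

(a) $|\P(\X)|\in\{1,\aleph_0,\cont\}$;

(b) $\I_\X$ is co-analytic.
\end{te}
\dok
(a) If some $f\in\Emb(\X)$ is not onto, the copies $f^n[\o]$ are distinct. So $\P(\X)$ is a singleton or infinite. Suppose that it is uncountable. For $s\in T$ and finite $K\subset\o$ let
$$\P(s,K)=\{f[\o]: s\subset f\in\Emb(\X),\ f[\o]\cap K=\emptyset\},$$
and call $\la s,K\ra$ {\it large} iff this set is uncountable. The union $N$ of all countable sets of the form $\P(s,K)$ is countable.

Given a large $\la s,K\ra$, choose embeddings $f,g\supset s$ whose ranges are different members of $\P(s,K)\setminus N$, say $f(i)\notin g[\o]$. For $n>\max\{i,|s|\}$ the pairs
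$$\la f\res n,\,K\ra\quad\mbox{and}\quad\la g\res n,\,K\cup\{f(i)\}\ra$$
are large, because $f[\o],g[\o]\notin N$. Iterating this step from $\la\emptyset,\emptyset\ra$ we get a binary tree of large pairs. By (\ref{UNION}), the first coordinates along a branch form an embedding. Its range misses all second coordinates on that branch, since $\ran s\cap K=\emptyset$ for large pairs. When two branches part, the point $f(i)$ of that step belongs to exactly one of the two ranges. Thus there are $\cont$ copies.

(b) $A\notin\I_\X$ iff there is $f\in\o^\o$ such that $f\res n\in T$ and $f(n)\in A$ for all $n$. This is a closed condition on $\la A,f\ra$.
\kdok

\section{Indivisible structures. Almost disjoint copies}

\begin{te}\rm\label{IDEAL}
$\I_\X$ is an ideal iff $\X$ is indivisible. In that case $\P(\X)$ is forcing equivalent to $(P(X)/\I_\X)^+$.
\end{te}
\dok
The family $\I_\X$ is closed under subsets and does not contain $X$, so it is not an ideal if $\X$ is divisible. If $\X$ is indivisible, so is each copy. Hence, if $A\cup B$ contains a copy, then $A$ or $B$ does, and $\I_\X$ is an ideal. Two copies are compatible iff their intersection is not in $\I_\X$, and every set outside $\I_\X$ contains a copy. So Fact \ref{FORC}(a) applies to the map sending a copy to its class modulo $\I_\X$.
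\kdok

We come to the main step. It combines two familiar devices: a rank of Cantor--Bendixson type, as in the study of $\sigma$-bounded sets \cite{Kech}, and the alternate colouring of long intervals, known from the theory of filters \cite{Tal}. A different rank, on orbits of a permutation group, is used to study intersections of copies in \cite{LPSW}.

\begin{te}\rm\label{AD}
An indivisible relational structure $\X$ on $\o$ has $\cont$ copies with pairwise finite intersections. Consequently, $|\P(\X)|=|\sq\P(\X)|=\cont$.
\end{te}
\dok
An {\it approximation} is a pair $\la s,F\ra$, where $s\in T$ and $F$ is a finite subset of $\o$ containing $\ran s$. (The other points of $F$ are kept in reserve for later values of the embedding.) An approximation $\la t,G\ra$ is an {\it $n$-extension} of $\la s,F\ra$ iff
$$s\subsetneq t,\qquad F\subset G\qquad\mbox{and}\qquad G\setminus F\subset[n,\o).$$
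Since the members of $T$ are injective sequences, for each $m$ there are only finitely many approximations with $F\subset[0,m)$.

\vspace{2mm}\noindent
{\it Claim.} There is a non-empty set $S$ of approximations such that each $p\in S$ has, for each $n$, an $n$-extension in $S$.

\vspace{2mm}\noindent
{\it Proof of Claim.} Otherwise each non-empty set of approximations has a member $p$ which, for some number $n_p$, has no $n_p$-extension in that set. Starting from the set of all approximations, remove such members one at a time, by transfinite recursion, until nothing is left. This assigns to each $p$ a number $n_p$ and the ordinal $\rk(p)$ at which it is removed, and
\begin{equation}\label{RANK}
\mbox{if $q$ is an $n_p$-extension of $p$, then }\rk(q)<\rk(p).
\end{equation}
Choose integers $0=a_0<a_1<\cdots$ such that $a_{k+1}\geq n_p$ for each of the finitely many $p=\la s,F\ra$ with $F\subset[0,a_k)$. Colour the interval $[a_k,a_{k+1})$ by the parity of $k$. By indivisibility some $f\in\Emb(\X)$ has a monochromatic range $C$, so the set
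$$E=\{k\in\o: C\cap[a_k,a_{k+1})=\emptyset\}$$
is infinite. Let $s_k$ be the longest initial segment of $f$ with all values below $a_k$, and let $p_k=\la s_k,\,C\cap[0,a_k)\ra$. Take $k\in E$ with $\rk(p_k)$ least, and then $l\in E$ so large that $s_k\subsetneq s_l$. All points of $C\cap[a_k,a_l)$ are at least $a_{k+1}\geq n_{p_k}$. So $p_l$ is an $n_{p_k}$-extension of $p_k$, and (\ref{RANK}) contradicts the choice of $k$. The Claim is proved.

\vspace{2mm}
Now choose $\la s_\f,F_\f\ra\in S$ for $\f\in{}^{<\o}2$, one at a time, shorter sequences first. The first choice is arbitrary. For $\f\cat i$ take an $n$-extension of $\la s_\f,F_\f\ra$, where $n$ exceeds all elements of the sets $F_\psi$ chosen so far. Then the differences $F_{\f\cat i}\setminus F_\f$ are pairwise disjoint.

By (\ref{UNION}), for $x\in2^\o$ the map $f_x=\bigcup_n s_{x\upharpoonright n}$ is an embedding, and its range lies in $\bigcup_nF_{x\upharpoonright n}$. If $x\neq y$ and $\f$ is their longest common initial segment, then $f_x[\o]\cap f_y[\o]\subset F_\f$. So these $\cont$ copies have pairwise finite intersections. In particular they are pairwise incompatible, and remain distinct in $\sq\P(\X)$.
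\kdok

\section{Somewhere dense sets of copies}

\begin{te}\rm\label{RAM}
For a binary structure $\X=\la\o,\rho\ra$, either $\I_\X$ is tall or $\P(\X)=[\o]^\o$. In the second case $\X$ is indivisible, $\I_\X=\Fin$, and $\sq\P(\X)$ is the atomless $\sigma$-closed poset $(P(\o)/\Fin)^+$.
\end{te}
\dok
If $\I_\X$ is not tall, there is an infinite set $A$ each of whose infinite subsets contains a copy. Colour the pairs $x<y$ from $A$ by the truth values of $x\rho x$, $x\rho y$ and $y\rho x$. Ramsey's theorem gives an infinite homogeneous subset of $A$, and hence a homogeneous copy $C$. For $x,y\in C$ the truth of $x\rho y$ depends only on whether $x=y$, $x<y$ or $x>y$. So the increasing bijection of $C$ onto any of its infinite subsets is an isomorphism. Being isomorphic to $C$, the structure $\X$ is also isomorphic to all its infinite substructures, that is, $\P(\X)=[\o]^\o$. The other statements are immediate from this equality.
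\kdok

\noindent
The eight colours correspond to the eight structures listed in \cite[Theorem 6.1]{K}.

\section{Trees of blocks}

Let $b\in\{1,2\}$ and let $w=\la w_n:n\in\o\ra$, where $1\leq w_n\leq\o$. The digraph $\X(b,w)$ is the union of disjoint {\it blocks} $L_t$, $t\in{}^{<\o}b$, of sizes $|L_t|=w_{|t|}$. Its arrows go from every point of $L_t$ to every point of $L_{t\cat i}$, for $i<b$. A block $L_t$ is {\it above} $r$ iff $r\subset t$, equality allowed.

\begin{te}\rm\label{TREE}
(a) A set $C$ is a copy of $\X(b,w)$ iff there is $r\in{}^{<\o}b$, the {\it root} of $C$, such that $C$ lies in the blocks above $r$ and $|C\cap L_{r\cat t}|=w_{|t|}$ for all $t\in{}^{<\o}b$.

(b) $\X(b,w)$ is divisible.
\end{te}
\dok
(a) For such a set $C$, any bijections $L_t\to C\cap L_{r\cat t}$ combine into an isomorphism. Conversely, let $f$ be an embedding. Two points are in the same block iff they have a common out-neighbour, and in different blocks iff some point is an out-neighbour of exactly one of them. Both conditions are preserved by $f$, so there is an injection $g$ of ${}^{<\o}b$ into itself with $f[L_t]\subset L_{g(t)}$. It maps the $b$ immediate successors of $t$ into, and therefore onto, those of $g(t)$. By induction, $g$ maps ${}^nb$ onto $\{g(\emptyset)\cat t:t\in{}^nb\}$. So the range of $f$ has the required form, with $r=g(\emptyset)$.

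(b) Colour $L_t$ by the parity of $|t|$. No arrow is monochromatic.
\kdok

\section{The ten classes}

We now prove Theorem \ref{MAIN}. A divisible structure fits exactly one of the rows 1--3, by Theorems \ref{SIZE}(a), \ref{IDEAL} and \ref{RAM}. An indivisible one fits exactly one of the rows 4 and 5, by Theorems \ref{IDEAL}, \ref{AD} and \ref{RAM}. By Theorem \ref{COL} each structure fits exactly one column. The inequality $|\sq\P(\X)|\leq|\P(\X)|$ excludes $B_1,C_1,D_1,C_2,D_2$, Theorem \ref{AD} excludes $A_4,B_4$, and Theorem \ref{RAM} excludes $A_5,B_5,C_5$. This proves (a).

Part (c) follows from Fact \ref{FORC} and Theorems \ref{COL}(b), \ref{SIZE}(b) and \ref{IDEAL}.

It remains to give the examples for (b). The integers with the successor relation belong to $A_1$, since their embeddings are translations.

\begin{ex}\rm
{\it The classes $A_2$, $A_3$, $B_2$ and $B_3$.} Let $\X=\X(b,w)$, where $w_n=1+dn$ and $d\in\{0,1\}$. By Theorem \ref{TREE}, $\X$ is divisible, and the copies with root $r$ are obtained by taking the blocks above $r$ and deleting exactly $d|r|$ points from each. So $\X$ is in row 2 if $d=0$, and in row 3 if $d=1$.

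Copies with incomparable roots are disjoint. If two copies have roots $r\subset r'$, their intersection lacks at most $d(|r|+|r'|)$ points of each block above $r'$. It therefore contains a copy whose root extends $r'$ and has length $|r|+|r'|$. Thus two copies are compatible iff their roots are comparable.

For $b=1$ any two copies are compatible, and we obtain members of $A_2$ and $A_3$. For $b=2$ there are incompatible copies, while copies with the same root are identified in $\sq\P(\X)$, because each subcopy of one is compatible with the other. So $|\sq\P(\X)|=\aleph_0$, and we obtain members of $B_2$ and $B_3$.
\end{ex}

\begin{ex}\rm
{\it The class $C_3$.} Let $\X=\X(2,w)$ with infinite blocks $L_t=\{t\}\times\o$. As $A$ runs through an almost disjoint family of size $\cont$ in $[\o]^\o$, the sets ${}^{<\o}2\times A$ are pairwise incompatible copies. So $\X$ is in row 3 and $\sq\P(\X)$ is uncountable. Let $U_n$ be the union of the blocks above the sequence $0^n$ of $n$ zeros. These copies decrease. A copy $C$ with root $r$ has a subcopy with root $r\cat1$, which is disjoint from $U_{|r|+1}$, so $C\not\leq^*U_{|r|+1}$. Hence $\sq\P(\X)$ is not $\sigma$-closed and $\X\in C_3$.
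\end{ex}

{\bf The rational line.} By Cantor's theorem, the copies of $\la\Q,<\ra$ are its non-empty densely ordered subsets without end points. A subset of $\Q$ is dense in $\Q$ or its complement contains an open interval, so $\Q$ is indivisible. Consider the decreasing copies $U_n=\Q\cap(n,\infty)$. If $C$ is a copy and $x<y$ are in $C$, then the copy $C\cap(x,y)$ is disjoint from $U_n$ for $n>y$, so $C\not\leq^*U_n$. Thus $\sq\P(\Q)$ is not $\sigma$-closed, and part (a) leaves only $\Q\in C_4$.

\vspace{2mm}
{\bf Equivalence relations.} The full relation on $\o$ belongs to $D_5$. For $D_3$ and $D_4$ we treat two equivalence relations $\X$ together, defining $\mu(A)\leq\o$ for $A\subset X$ as follows.

(i) $\X$ has two classes $E_0,E_1$, both infinite, and $\mu(A)=\min_i|A\cap E_i|$.

(ii) $\X$ has classes $E_i$, $i\geq1$, with $|E_i|=i$, and $\mu(A)=\sup_i|A\cap E_i|$.

\noindent
In both cases $A$ contains a copy iff $\mu(A)=\o$, and this is unaffected by deleting finitely many points. Halving each class as evenly as possible gives two disjoint sets containing copies, so $\sq\P(\X)$ is atomless.

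For $\sigma$-closedness we use the diagonalization familiar from $F_\sigma$ ideals \cite{JK}. Let $U_0\geq^*U_1\geq^*\cdots$ be copies. Shrinking $U_n$ successively into $U_{n-1},\dots,U_0$, we find a copy inside $U_0\cap\dots\cap U_n$, and in it a finite set $K_n$ with $\mu(K_n)\geq n$. The set $\bigcup_nK_n$ contains a copy $C$, and each $C\setminus U_n$ is finite. So $\mu(D\cap U_n)=\o$ for every copy $D\subset C$, which means that $C\leq^*U_n$ for all $n$. Hence both structures are in column $D$.

In case (i) the partition $E_0\cup E_1$ shows that $\X$ is divisible, so $\X\in D_3$. In case (ii) we have $\mu(A\cup B)\leq\mu(A)+\mu(B)$, so $\X$ is indivisible. A transversal of the classes is infinite and is not a copy, so $\X\in D_4$. Theorem \ref{MAIN} is proved.
\kdok

\begin{rem}\rm\label{REM}
The description by quotients in Theorem \ref{MAIN}(c) does not extend to $C_3$. In the binary tree with one-point blocks let $\Y$ be the union of the cones $Y_n$ above $0^n\cat1$, $n\in\o$. Every cone in $\Y$ contains a copy of $\Y$ and, by Theorem \ref{TREE}, every copy of $\Y$ contains a cone. So $\P(\Y)$ is atomless and has a countable dense subset, and it is forcing equivalent to the Cohen forcing. The copies $\bigcup_{n\in A}Y_n$, $A\in[\o]^\o$, are distinct in $\sq\P(\Y)$. As all antichains are countable, Theorems \ref{COL}(b) and \ref{AD} give $\Y\in C_3$.

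On the other hand, let $\I$ be a co-analytic ideal with $(P(\o)/\I)^+$ atomless. Then $\Fin\subset\I$, and the quotient has an antichain of size $\cont$ below each element \cite[Theorem 1.7 and Corollary 1.8]{FKV}. So it is not equivalent to the Cohen forcing.
\end{rem}

\end{document}
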